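\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\Oo}{{\mathcal O}}
\nc{\K}{{\mathcal K}}
\nc{\M}{{\mathcal M}}
\nc{\DD}{{\mathbb D}}
\nc{\s}{{\mathfrak s}}
\nc{\ot}{\otimes}
\nc{\boxt}{\boxtimes}
\nc{\pa}{\partial}
\nc{\al}{\alpha}
\nc{\XX}{X\times X}
\nc{\RG}{{\rm R}\Gamma}
\nc{\HH}{{\rm H}}
\nc{\Map}{\on{Map}}
\nc{\Null}{\on{Null}}
\nc{\Def}{\on{Def}}
\nc{\Id}{\on{Id}}
\nc{\tr}{\on{tr}}
\nc{\ev}{\on{ev}}
\nc{\dlog}{\on{d}\log}
\nc{\sHom}{{\mathcal H}om}
\nc{\Conn}{{\mathcal C}onn}
\nc{\excon}{{\mathcal E}x\Conn}
\nc{\exhiggs}{{\mathcal E}x{\mathcal H}iggs}

\begin{document}
\baselineskip=15.5pt

\title[Theta functions and Szeg\"o kernels on proper schemes]
{Theta functions and Szeg\"o kernels on arbitrary proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For vector bundles on smooth complex curves, Ben-Zvi and Biswas
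identified connections on the theta line bundle with extended
connections on the curve, so that the logarithmic derivative of the
theta function becomes the expansion of the Szeg\"o kernel at the
diagonal. We prove this for every proper flat scheme over a noetherian
ring, with no restriction on dimension, singularities or
characteristic, and for every flat coherent sheaf or relatively perfect
complex. In particular the identification extends without poles to
torsion--free sheaves on all reduced curves. For bundles on smooth
varieties we also interpret every higher term of the expansion as a
logarithmic derivative. The determinant formula for the Szeg\"o kernel
is extended to arbitrary proper flat schemes as well.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a proper scheme over a field, and let $F$ be a coherent
sheaf on $X$ which is {\em acyclic}, meaning that all of its cohomology
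vanishes. Acyclicity produces two canonical objects. One is the value
$\theta(F)$ of the theta function, a generator of the line
$\Theta(F)=(\det\RG(X,F))^{-1}$. The other is a Green's function on
$\XX$, singular along the diagonal $\Delta$: the Szeg\"o kernel $\s_F$.
For vector bundles on smooth complex curves, Ben-Zvi and Biswas
\cite{BB} proved that the expansion of the second at the diagonal is
the logarithmic derivative of the first. The purpose of this paper is
to prove their theorem for all $X$ and $F$, over any noetherian base.

\subsection{Twisted cotangent bundles.}
Theorems 5.4.1 and 6.3.1 of \cite{BB} describe the torsor of
connections on $\Theta$ over the whole moduli space, including the
theta divisor. For a fixed curve, its fiber at $E$ consists of the
connections on $E\ot\Omega_X^{-1/2}$. When the curve moves, the fiber
consists of {\em extended connections}, which are certain kernels on
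$3\Delta$. These descriptions are local on $X$, although $\Theta$ is
defined by global cohomology.

In \S\ref{connections} we define sets $\Conn(F)$ and $\excon(X,F)$ of
twisted and extended connections in general. The definitions are again
local on $X$ and do not require properness. Our main result is the
following (see Theorem~\ref{main} for the full statement).

\subsubsection*{\bf Theorem.} {\em Let $X$ be a proper flat scheme over
a noetherian ring $R$. Let $F$ be a coherent sheaf on $X$ flat over
$R$, or more generally an $R$--perfect complex. Then $\excon(X,F)$ is
canonically isomorphic to the torsor of connections on $\Theta$ at the
point $(X,F)$ of the moduli of all such pairs. The isomorphism commutes
with base change. If $F$ is acyclic, it sends the expansion of $\s_F$
to $\dlog\theta$. The same statements hold for $\Conn(F)$ when $X$ is
kept fixed.}

\medskip
For torsion--free sheaves on reduced curves, extended connections are
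sections of an ordinary torsor under a coherent sheaf
(Proposition~\ref{curves}). The theorem therefore extends the
isomorphism of \cite{BB}, over $\mathbb Z$ and without poles, to the
stack underlying Pandharipande's compactification \cite{Pa}, and also
to curves with worse singularities than nodes. On a smooth variety of
dimension $d$, the Szeg\"o kernel of a bundle is a cohomology class of
degree $d-1$ on $\XX\setminus\Delta$.

The proof in \cite{BB} compares residues at the general point of the
theta divisor. That method is not available here: the moduli may be
nonreduced, and entire components may contain no acyclic sheaf. We
instead compute $\Theta$ on each first order deformation. As
complements we obtain an Atiyah--Weil criterion on every proper scheme
(Corollary~\ref{weil}), and a uniqueness statement which needs no
normalization (Proposition~\ref{rigid}).

\subsection{Higher terms and the prime form.}
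In \cite[\S6.4.1]{BB} it is pointed out that an interpretation of
$\s|_{(n+1)\Delta}$ would need ``$\mathcal W$--moduli'', with
differentials of degree up to $n$ among the cotangent directions.
Theorem~\ref{main} supplies such an interpretation, in every dimension,
using first order deformations of a bundle whose transition functions
are differential operators of order at most $n-1$. On a curve these
give tangent vectors to the moduli of $\mathcal D$--bundles, which
Ben-Zvi and Nevins \cite{BN} use as a model of
$\mathcal W_{1+\infty}$--geometry.

The other relation proved in \cite{BB} is the formula
$\det\s_E(x,y)=\theta(E(y-x))/\theta(E)$. Theorem~\ref{det} extends it
to all modifications of an acyclic complex.

\subsection{Organization of the paper.}
Section~\ref{background} collects what we need about duality and
determinants. Section~\ref{kernels} defines the Szeg\"o kernel and the
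various connections. The determinant formula is proved in
Section~\ref{prime} and the main theorem in Section~\ref{dlog}. The
last two sections do not depend on each other.

\subsection{Earlier work.}
Beilinson and Schechtman \cite{BS} (see also \cite{ET}) described the
Atiyah algebra of $\Theta$ by kernels, for bundles on smooth curves in
characteristic zero. There are logarithmic versions for vector bundles
on stable curves \cite{TT,ST}, and versions for smooth curves in
positive characteristic \cite{BBMP} and for parabolic bundles
\cite{BMW}. For smooth varieties of higher dimension in characteristic
zero, determinant bundles have been related to higher Kac--Moody and
Virasoro algebras in \cite{FHK,GW}. Cotangent stacks of moduli of
objects in a fixed dg category are described in \cite{BCS}. We know of
no earlier form of the theorem which allows arbitrary singularities of
$X$ or of $F$, even for curves.

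Several ingredients are borrowed. Pushing kernels out along the trace
is the device of \cite{BS,BB}. The class of the diagonal used in
\S\ref{kernel of a map} is that of the Lefschetz and Riemann--Roch
formulas \cite{ToT,KS}. For bundles on smooth varieties,
Lemma~\ref{identity} is noted at the level of cohomology classes in
\cite[Remark 5.1.3]{BB}. Lemma~\ref{derivative} is a form of the
familiar fact that the trace is the derivative of the determinant
\cite{STV}. Section~\ref{prime} follows Polishchuk's view of the
Szeg\"o kernel as a Massey product \cite{Po}.

\subsection{Notation.}
The ring $R$ is noetherian, and products of schemes are taken over $R$.
A {\em pair} $(X,F)$ consists of a separated flat $R$--scheme $X$ of
finite type and an {\em $R$--perfect} complex $F$ on it: one with
bounded coherent cohomology and finite Tor--dimension over $R$. The
pair is called proper or projective if $X$ is. The projections of $\XX$
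are $p_1,p_2$, and $n\Delta$ is cut out by the $n$th power of the ideal
of $\Delta$.

We write $D(X)$ for the quasi--coherent derived category with its usual
$\infty$--categorical enhancement, and $\Map$ for its mapping spaces.
Functors are derived unless we say otherwise, and $F(U)=\RG(U,F)$. For
a morphism $\phi:A\to B$, the set of homotopy classes of
null--homotopies of $\phi$ is denoted by $\Null(\phi)$. It is a torsor
under $\on{Hom}(A,B[-1])$. Torsors are allowed to be empty. For an
$R$--module $I$ we put $R[I]=R\oplus I$, with $I^2=0$.

\section{Background}\label{background}

\subsection{Duality.}
We use the following standard facts about a pair $(X,F)$; see
\cite{Ne,Li}, \cite[Exp.~III]{SGA6} and the chapter ``Duality for
Schemes'' of \cite{Stacks}.
\begin{enumerate}
\item[(D1)] Perfect complexes generate $D(X)$ under colimits. Direct
images preserve colimits and satisfy the projection and K\"unneth
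formulas. If $X$ is proper, then $\RG(X,F)$ is perfect.
\item[(D2)] Let $\omega$ be the relative dualizing complex, so that
$p_1^!G=G\boxt\omega$. The dual $\DD F=\sHom(F,\omega)$ is
$R$--perfect. The identification $\Oo_X=\Delta^!p_1^!\Oo_X$ gives a map
$\eta_\Oo:\Oo_\Delta\to p_2^*\omega$. The formation of $\omega$,
$\DD F$ and $\eta_\Oo$ commutes with restriction to open sets and with
base change.
\item[(D3)] If $X$ is proper, there is a trace
$\int:\RG(X,\omega)\to R$, compatible with base change, which
identifies $\RG(X,\DD F)$ with $\RG(X,F)^*$. Moreover
$(1\ot\int)\circ p_{1*}\eta_\Oo=\Id_{\Oo_X}$.
\end{enumerate}
The mapping spaces containing $\eta_\Oo$, $\int$ and $\Id_{\Oo_X}$ are
all equivalent to the discrete set $\HH^0(X,\Oo_X)$, so these
statements conceal no choice of homotopy. We write
$\ev:F\ot\DD F\to\omega$ for evaluation, and put $F^\vee=\DD F[-1]$.
For a bundle $E$ on a smooth curve, $E^\vee=E^*\ot\Omega_X$.

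\subsubsection{\bf Lemma.}\label{duality}
Let $(X,F)$ be a proper pair, $G\in D(X)$ and $N\in D(R)$. Then
$b\mapsto\int\circ\ev\circ(b\ot1)$ is an equivalence
$$\Map(G,F\ot_RN)\longrightarrow\Map(\RG(X,G\ot\DD F),N).$$

\subsubsection{Proof.}
Both sides turn colimits in $G$ into limits, so we may assume that $G$
is perfect. Then $W=\RG(X,G^*\ot F)$ is perfect and
$G\ot\DD F=\DD(G^*\ot F)$. By (D3) the map is induced by the biduality
isomorphism $W\ot N\to\on{RHom}(W^*,N)$. \qed

\subsection{Determinant bundles.}\label{det bundles}
For a proper pair put $\Theta(F)=(\det\RG(X,F))^{-1}$, where $\det$ is
the determinant of \cite{KM}. If $F$ is acyclic, $\theta(F)$ is the
canonical generator. If $\RG(X,F)$ is represented by a map
$K^0\to K^1$ of projective modules of equal finite rank, $\theta(F)$ is
the determinant of that map. The definitions agree when both apply.

The ring $R[I]$ is the homotopy fiber product of two copies of $R$ over
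$R\oplus I[1]$. Let $V$ be a complex, or a sheaf of complexes, of
$R$--modules, and let $\al:V\to V\ot I[1]$. Gluing two copies of $V$
along the automorphism $1-\al$ of $V\ot(R\oplus I[1])$ gives an
$R[I]$--module $V_\al$, the first order deformation of $V$ with class
$\al$. Suppose $V$ is represented by a bounded complex $(K,\pa)$ of
finitely generated projective modules, and $\al$ by a cocycle of degree
one. Then $V_\al$ is represented by
$$K_\al=(K\ot R[I],\ \pa+\al).$$
(The opposite sign convention would change nothing below.) In
particular, a map $\beta:R\to I[1]$ gives a line bundle $R_\beta$ over
$R[I]$, and a null--homotopy of $\beta$ trivializes it. For $V$
perfect, let $\tr\al$ be the composite
$$R\xrightarrow{\Id_V}V\ot V^*\xrightarrow{\al\ot1}
V\ot I[1]\ot V^*\xrightarrow{\ev}I[1].$$

\subsubsection{\bf Lemma.}\label{derivative}
For $V$ perfect there is a canonical isomorphism
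$$\det V_\al\cong\det V\ot_RR_{\tr\al}$$
lifting the identity of $\det V$. It is natural with respect to
homotopies of $\al$, maps of modules $I$, equivalences of $V$ and base
change.

\subsubsection{Proof.}
Choose $K$ as above. The trace is represented by the supertrace, which
is zero on maps of degree one. So both sides are identified with
$\det K\ot R[I]$, and this defines the isomorphism. A homotopy from
$\al$ to $\al'=\al+h\pa-\pa h$ induces $1+h:K_\al\to K_{\al'}$. Its
determinant is $1+\on{str}h$, which is also the induced map
$R_{\tr\al}\to R_{\tr\al'}$. Naturality in $I$ and $R$ is clear.

It remains to compare two representatives of $V$. Both are direct
summands, with contractible complements, of the mapping cylinder of a
homotopy equivalence between them. It therefore suffices to compare $K$
with $K\oplus K'$, where $K'$ is contractible. Extending $\al$ and $h$
by zero gives an equivalence of mapping spaces which preserves
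supertraces, and $(K\oplus K')_\al=K_\al\oplus(K'\ot R[I])$. Hence the
two isomorphisms agree. \qed

\subsection{Twisted cotangent bundles.}\label{twisted}
We use Grothendieck's definition of a connection, which requires the
moduli problem to be neither smooth nor algebraic. Let $x$ be an
$R$--point of a moduli problem carrying a line bundle $\Theta$. Let
$\Def(I)$ be the space of deformations of $x$ over $R[I]$.

\subsubsection{Definition.}
A {\em connection on $\Theta$ at $x$} assigns to every $R$--module $I$
and every $x'\in\Def(I)$ an isomorphism
$\Theta(x')\to\Theta(x)\ot R[I]$ lifting the identity, compatibly with
isomorphisms of deformations and with maps of modules $I$. The set of
these is denoted by $\Conn(\Theta)_x$.

\medskip
The {\em cotangent space} at $x$ is the module of natural maps
$\phi:\pi_0\Def(I)\to I$. Multiplication by $1+\phi(x')$ makes
$\Conn(\Theta)_x$ a torsor under it. For a point of a scheme $M$ we
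have $\Def(I)=\on{Hom}(x^*\Omega^1_M,I)$, and these are the usual
notions. If $\theta$ is a section of $\Theta$ invertible at $x$, then
$\dlog\theta$ is the connection with $\theta(x')\mapsto\theta(x)\ot1$.

\subsubsection{\bf Lemma.}\label{yoneda}
Let $C\in D(R)$ be bounded above, and let $c:R\to C$. Then $\Null(c)$
maps bijectively to the set of systems of trivializations of the line
bundles $R_{\xi c}$, for $\xi\in\Map(C,I[1])$, which lift $1\in R$ and
are natural in $\xi$ and $I$. The bijection is equivariant for an
identification of $\HH^{-1}(C)$ with the natural maps
$\on{Hom}(C,I[1])\to I$.

\subsubsection{Proof.}
Represent $C$ by a bounded above complex of projective modules with
differential $\delta$, and $c$ by a cocycle in $C^0$. Put
$B=C^{-1}/\delta C^{-2}$. Points of $\Map(C,I[1])$ are represented by
linear maps $\xi:B\to I$. Paths from $\xi$ to $\xi+h\delta$ are
represented by maps $h:C^0\to I$. In this model $R_{\xi c}=R[I]$, and
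$h$ acts by $1+h(c)$. A natural system of generators $1+t(\xi)$ is thus
a function $t(\xi)\in I$, natural in $I$, with
$$t(\xi+h\delta)=t(\xi)+h(c).$$
By Yoneda's lemma $t(\xi)=\xi(\sigma)$ for a unique $\sigma\in B$. The
displayed condition says that $\delta\sigma=c$, as one sees by taking
$h=\Id_{C^0}$. Such $\sigma$ are exactly the elements of $\Null(c)$.
The case $c=0$ gives the last assertion. \qed

\section{Connections and kernels}\label{kernels}

\subsection{The kernel of a morphism.}\label{kernel of a map}
Let $F$ and $G$ be $R$--perfect complexes on $X$. The natural map
\begin{equation}\label{hom}
G\boxt\DD F\longrightarrow\sHom(p_2^*F,\,G\boxt\omega)
\end{equation}
is an isomorphism. To see this, work on a product $U_1\times U_2$ of
affine open sets. Over $R$, the complex $G(U_1)$ is equivalent to a
bounded complex of flat modules, and each of these is a filtered
colimit of finite free modules. The claim follows because
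$\on{RHom}_{\Oo(U_2)}(F(U_2),-)$ commutes with filtered colimits which
are uniformly bounded below.

For $u:F\to G$, let $\eta(u):\Oo_\Delta\to G\boxt\DD F$ correspond
under \eqref{hom} to
$$\Oo_\Delta\ot p_2^*F=p_1^*F\ot\Oo_\Delta
\xrightarrow{u\ot\eta_\Oo}G\boxt\omega.$$
This defines a map $\eta:\Map(F,G)\to\Map(\Oo_\Delta,G\boxt\DD F)$,
natural in $F$ and $G$ and local on $X$. It is an equivalence, since
both sides are $\Map(\Delta_*F,p_1^!G)$. We write $\kappa(u)$ for the
composite of $\eta(u)$ with $\Oo_{\XX}\to\Oo_\Delta$, and put
$\eta_F=\eta(\Id_F)$ and $\kappa_F=\kappa(\Id_F)$.

\subsubsection{\bf Lemma.}\label{identity}
Let $X$ be proper. Under the identification
$$\RG(\XX,G\boxt\DD F)=\RG(X,G)\ot\RG(X,F)^*,$$
the section $\kappa(u)$ corresponds to $\RG(u)$, naturally in $u$, $F$
and $G$.

\subsubsection{Proof.}
A map $\phi:A\to G\boxt\DD F$ in $D(\XX)$ defines an integral operator
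$$[\phi]:p_{1*}(A\ot p_2^*F)\longrightarrow p_{1*}(G\boxt\omega)
=G\ot_R\RG(X,\omega)\xrightarrow{1\ot\int}G,$$
naturally in $A$. By (D3) and the projection formula, $[\eta(u)]=u$.
For $A=\Oo_{\XX}$, the operator $[\phi]:\RG(X,F)\ot\Oo_X\to G$ is
adjoint to the map $\RG(X,F)\to\RG(X,G)$ which corresponds to $\phi$.
Finally, $\Oo_{\XX}\to\Oo_\Delta$ induces the counit
$\RG(X,F)\ot\Oo_X\to F$. Hence $[\kappa(u)]$ is the counit followed by
$u$, and this is adjoint to $\RG(u)$. \qed

\subsection{The Szeg\"o kernel.}
Let $\M(F)$ be the fiber of $\eta_F$. It sits in a triangle
\begin{equation}\label{M}
F\boxt F^\vee\longrightarrow\M(F)\longrightarrow\Oo_\Delta,
\end{equation}
whose second map we call the residue. The elements of
$\HH^0(\XX,\M(F))$ with residue $1$ form the set $\Null(\kappa_F)$. For
$X$ proper, Lemma~\ref{identity} identifies this set with
$\Null(\Id_{\RG(X,F)})$. It is a single point if $F$ is acyclic, and is
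empty otherwise.

\subsubsection{Definition.}
The {\em Szeg\"o kernel} of an acyclic proper pair is the unique
$\s_F\in\HH^0(\XX,\M(F))$ with residue $1$.

\subsection{Twisted and extended connections.}\label{connections}
Let $L$ be the cotangent complex of $X/R$, with universal derivation
$d:\Oo_X\to L$. Given $a:L\to N$ with $N$ in degrees $\le0$, let $J_aF$
be the complex $F\ot(\Oo_X\oplus N)=F\oplus(N\ot F)$, made an
$\Oo_X$--module through the ring map $(1,ad):\Oo_X\to\Oo_X\oplus N$.
There is a triangle $N\ot F\to J_aF\to F$ in $D(X)$. The inclusion of
the first summand is an $R$--linear splitting $j$ of it. For $a=\Id_L$
we obtain the complex of one--jets,
$$L\ot F\xrightarrow{\iota}JF\longrightarrow F.$$
In general $J_aF$ is the pushout of $JF$ along $a\ot1$, compatibly with
$j$.

We treat three cases together. Each consists of a complex $P\in D(X)$,
an $R$--linear map of sheaves $j:F\to P$, and a map $P\ot\DD F\to\K$ in
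$D(X)$.
\begin{enumerate}
\item[(i)] {\em Twisted connections.} Take $P=F$, $j=\Id$ and
$\K=F\ot\DD F$.
\item[(ii)] {\em Extended connections.} Take $P=JF$, and let $\K$ be
the pushout of
$$JF\ot\DD F\xleftarrow{\iota\ot1}L\ot F\ot\DD F
\xrightarrow{1\ot\ev}L\ot\omega.$$
\item[(iii)] {\em Connections of order $m$.} Here $X$ is smooth over
$R$ and $F$ is a vector bundle. Take the jet bundle $P=J^mF$, with its
universal differential operator $j$, and $\K=J^mF\ot\DD F$.
\end{enumerate}
For $U\subset X$ affine open, {\em expansion at the diagonal} is the
map
$$\rho_U:\RG(U\times U,F\boxt\DD F)=F(U)\ot_R\DD F(U)
\xrightarrow{j\ot1}(P\ot\DD F)(U)\longrightarrow\K(U).$$
It commutes with restriction. Taking the limit over $U$, we obtain
$$\rho:\RG(\XX,F\boxt\DD F)\longrightarrow\RG(X,\K),\qquad
c:=\rho\circ\kappa_F:R\longrightarrow\RG(X,\K).$$

\subsubsection{Definition.}\label{def conn}
In the three cases, the set $\Null(c)$ is denoted by $\Conn(F)$,
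$\excon(X,F)$ and $\Conn^m(F)$ respectively. It is a torsor under
$\HH^{-1}(X,\K)$. For an acyclic proper pair it contains the element
$\rho(\s_F)$, the {\em expansion of the Szeg\"o kernel}.

\medskip
The restrictions of $\K$ and $c$ to an open set $U$ depend only on
$(U,F|_U)$, and the spaces of null--homotopies of $c|_U$ form a sheaf
on $X$. In this sense the definition is local.

\subsubsection{Smooth varieties.}\label{smooth}
Let $X$ be smooth of relative dimension $d\geq1$ and $E$ a vector
bundle. Then $E^\vee=E^*\ot\Omega^d[d-1]$. Up to the sign convention
for residues, $\eta_\Oo$ is the local cohomology class of the Cauchy
kernel $dw_1\cdots dw_d/\prod(w_i-z_i)$. Off the diagonal, $\s_E$ is
the unique class in
$\HH^{d-1}(\XX\setminus\Delta,\,E\boxt(E^*\ot\Omega^d))$ whose polar
part is the identity operator. The sets $\Conn(E)$ and $\excon(X,E)$
are torsors under $\HH^{d-1}(X,\on{End}E\ot\Omega^d)$ and
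$\HH^{d-1}(X,\on{At}(E)^*\ot\Omega^d)$, where $\on{At}(E)$ is the
Atiyah bundle.

For $d=1$, $\M(E)$ is the subsheaf of $E\boxt E^\vee(\Delta)$ of
kernels with scalar residue, and
$J^mE\ot E^\vee=(E\boxt E^\vee)|_{(m+1)\Delta}$. Pushing out \eqref{M}
therefore gives
$$\Conn^m(E)=\{s\in\HH^0(E\boxt E^\vee(\Delta)|_{(m+2)\Delta})\ :\
s|_\Delta=\Id_E\},$$
with $\rho(\s_E)=\s_E|_{(m+2)\Delta}$. Case (i) is $m=0$. Case (ii) is
obtained from the sheaf for $m=1$ by dividing by the traceless part of
$\on{End}E\ot\Omega^{\ot2}$. These are the twisted and twisted extended
connections of \cite[\S3.3, \S6.3]{BB}. If $E$ is a line bundle, the
sheaf $\K[-1]$ in case (iii) has a filtration with quotients
$\Omega,\Omega^{\ot2},\dots,\Omega^{\ot(m+1)}$.

\subsection{Singular curves.}
Suppose that $X$ is proper, with geometrically reduced fibers of pure
dimension one. Let $F$ be a coherent sheaf, flat over $R$ and
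torsion--free on the fibers. On each fiber $\Oo_X$ and $F$ are maximal
Cohen--Macaulay, so $\omega_X=\omega[-1]$ and $F^\vee$ are sheaves flat
over $R$. Thus \eqref{M} is a short exact sequence of sheaves. Using
ordinary tensor products, define $\exhiggs(F)$ as the pushout of
$$(F\boxt F^\vee)|_{2\Delta}\longleftarrow
\Omega^1_{X/R}\ot F\ot F^\vee\longrightarrow\Omega^1_{X/R}\ot\omega_X.$$
For $U$ affine, the sections of $\M(F)$ over $U\times U$ with residue
$1$ form a nonempty torsor under $F(U)\ot_RF^\vee(U)$. Their pushouts
along $\rho_U$ glue to an $\exhiggs(F)$--torsor on $X$.

\subsubsection{\bf Proposition.}\label{curves}
$\excon(X,F)$ is the set of global sections of this torsor. Likewise,
$\Conn(F)$ is the set of global sections of the corresponding torsor
under the ordinary tensor product $F\ot F^\vee$.

\subsubsection{Proof.}
The complex $\K$ lies in degrees $\le-1$. Its cohomology sheaf
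$\mathcal H$ in degree $-1$ is $\exhiggs(F)$, respectively
$F\ot F^\vee$. On the smooth locus of $X/R$ the sheaf $F$ is locally
free, so the other cohomology sheaves are supported on the complement,
which is finite over $R$. Hence $\RG(X,\tau_{\le-2}\K)$ lies in degrees
$\le-2$, and replacing $\K$ by $\mathcal H[1]$ does not change
$\Null(c)$. A map $R\to\RG(X,\mathcal H)[1]$ is an
$\mathcal H$--torsor, and its null--homotopies are the global sections.
For $c$ this torsor is the one just described. \qed

\subsubsection{Example.}\label{node}
Over a field, let $\nu:Y\to X$ glue two rational points $x\ne y$ of a
smooth curve to a node, and let $F=\nu_*E$. Then $F^\vee=\nu_*E^\vee$,
and $\M(F)$ consists of the sections of $(\nu\times\nu)_*\M(E)$ whose
residue lies in $\Oo_X$. Indeed, the class of this extension is an
endomorphism of $F$ which is the identity on the smooth locus. Now
$Y\times_XY$ is the diagonal together with the reduced points $(x,y)$
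and $(y,x)$. Hence
$$\Conn(F)=\Conn(E)\times(E_x\ot E^\vee_y)\times(E_y\ot E^\vee_x),$$
and for $E$ acyclic
$\rho(\s_F)=(\s_E|_{2\Delta},\,\s_E(x,y),\,\s_E(y,x))$. So
Theorem~\ref{main} exhibits the values of $\s_E$ away from the diagonal
as logarithmic derivatives too.

\section{Prime forms and the Szeg\"o kernel}\label{prime}

\subsection{Modifications.}
Let $(X,F)$ be a proper pair. A {\em modification} of $F$ consists of
maps $T[-1]\xrightarrow{t}F\xrightarrow{q}Q$ of $R$--perfect complexes
and a null--homotopy $h$ of $qt$. Let $F^+$ be the cone of $t$, an
extension of $T$ by $F$. Then $(q,h)$ defines $q^+:F^+\to Q$, and we
let $F'$ be its fiber. For example, if two flat sheaves $F,F'$ have a
common subsheaf $F^-$ with flat quotients, we may take $Q=F/F^-$ and
$T=F'/F^-$. Multiplicativity of the determinant gives the {\em prime
form}
\begin{equation}\label{prime form}
\Theta(F')\cong\Theta(F)\ot\det\RG(X,Q)\ot(\det\RG(X,T))^{-1}.
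\end{equation}

We have $(q\boxt\DD t)\circ\eta_F=\eta(qt)$. After composition with
$\M(F)\to\Oo_\Delta$ this map has two null--homotopies. One is
$\eta(h)$, and the other comes from the definition of $\M(F)$ as a
fiber. Their difference is an evaluation map
$$e:\M(F)\longrightarrow Q\boxt\DD T.$$
We orient the difference so that $e=\eta(q^+)$ when $F=0$. The map $e$
is local on $\XX$. On $F\boxt F^\vee$ it equals $q\boxt\DD t$, up to
shift and a universal sign.

\subsubsection{\bf Theorem.}\label{det}
If $F$ is acyclic, then $\RG(X,F')$ is the fiber of
$$e(\s_F)\in\HH^0(\XX,Q\boxt\DD T)=\on{Hom}(\RG(X,T),\RG(X,Q)).$$
In particular, if $\RG(X,T)$ and $\RG(X,Q)$ are projective modules of
the same rank, then $\theta(F')/\theta(F)=\det e(\s_F)$ under
\eqref{prime form}.

\subsubsection{Proof.}
Pull the two null--homotopies back along $\s_F:\Oo_{\XX}\to\M(F)$. By
Lemma~\ref{identity} they become two null--homotopies of $\RG(qt)$. The
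first is $\RG(h)$, and the second comes from the factorization through
$\RG(X,F)=0$. Their difference is the map out of the cone of $\RG(t)$
defined by $\RG(q)$ and $\RG(h)$. In other words, it is
$$\RG(X,T)\cong\RG(X,F^+)\xrightarrow{\RG(q^+)}\RG(X,Q),$$
whose fiber is $\RG(X,F')$. The last assertion follows from the
definition of $\theta$. \qed

\subsubsection{Remark.}
On a smooth curve, take $Q=E/E(-x)$ and $T=E(y)/E$ with $x\neq y$. Then
$e(\s_E)=\pm\s_E(x,y)$, which gives the formula of
\cite[Theorem 4.4.1]{BB}. Using several points gives the addition
formulas of \cite{Fay,GP,Po}.

\section{Connections and the Szeg\"o kernel}\label{dlog}

\subsection{Deformations.}\label{deformations}
Let $x=(X,F)$ be a proper pair. The three cases of \S\ref{connections}
correspond to three deformation problems.
\begin{enumerate}
\item[(i)] $\Def(I)$ is the space of deformations of $F$ on
$X\ot_RR[I]$.
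\item[(ii)] $\Def(I)$ is the space of flat deformations $X'$ of $X$
over $R[I]$, together with a deformation of $F$ on $X'$.
\item[(iii)] $\Def(I)$ is the groupoid of torsors under the sheaf
$\on{Diff}^m(F,F)\ot I$. The torsor with \v Cech cocycle $D_{ij}$
defines a sheaf $F'$ of $R[I]$--modules, glued from $F\ot R[I]$ by the
differential operators $1+D_{ij}$.
\end{enumerate}
In (i) and (ii), a deformation of $F$ is a bounded above
quasi--coherent complex $F'$ with an equivalence
$F'\ot_{R[I]}R\simeq F$. For a flat sheaf this is a flat deformation in
the usual sense. In every case $\Theta(x')=(\det\RG(F'))^{-1}$.

We need two results of deformation theory.
\begin{enumerate}
\item[(A)] (\cite[Ch.~III]{Il}, in the language of
\cite[\S25.3]{Lu}.) Put $N=\Oo_X\ot I[1]$. The flat deformations of $X$
over $R[I]$ form the groupoid $\Map(L,N)$. The structure sheaf attached
to $a:L\to N$ is the homotopy fiber product of the two maps
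$(1,0),(1,ad):\Oo_X\to\Oo_X\oplus N$.
\item[(B)] (\cite[\S16.2]{Lu}.) Let $A=A_0\times_{A_{01}}A_1$ be a
homotopy fiber product of connective rings, with both maps surjective
on $\HH^0$. Then a bounded above $A$--module is equivalent to a pair of
bounded above modules over $A_0$ and $A_1$, together with an
equivalence of their extensions to $A_{01}$.
\end{enumerate}

\subsubsection{\bf Proposition.}\label{cotangent}
Put $C=\RG(X,\K)$. In each case there is an equivalence
$\Def(I)\simeq\Map(C,I[1])$, natural in $I$ and compatible with base
change, with the following property. Given $\xi:C\to I[1]$, let
$b:P\to F\ot I[1]$ correspond under Lemma~\ref{duality} to the
restriction of $\xi$ to $\RG(X,P\ot\DD F)$. Then the deformation
classified by $\xi$ is $F_{bj}$, as a sheaf of $R[I]$--modules.

\subsubsection{Proof.}
Consider case (ii). Apply Lemma~\ref{duality} to the three terms of the
pushout defining $\K$; for the term $L\ot\omega$ use the pair
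$(X,\Oo_X)$. This identifies $\Map(C,I[1])$ with the space of triples
\begin{equation}\label{triples}
a:L\to\Oo_X\ot I[1],\qquad b:JF\to F\ot I[1],\qquad
b\circ\iota\simeq a\ot1.
\end{equation}
By (A), the map $a$ is the same as a deformation $X'$ of $X$. Fix it.

Apply (B) on affine open sets. A deformation of $F$ on $X'$ is then a
complex $F_1$ on $X$ with an equivalence
$u:(1,ad)^*F_1\to(1,0)^*F$. Reduction modulo $N$ identifies $F_1$ with
$F$. So a deformation is a map $u:(1,ad)^*F\to(1,0)^*F$ lifting the
identity; such a map is automatically an equivalence, because $N$ has
square zero. By adjunction, $u$ is an $\Oo_X$--linear section of
$J_aF\to F$.

Taking the cone of the section, we see that this is the same as a
retraction $r:J_aF\to F\ot I[1]$. Since $J_aF$ is the pushout of $JF$
along $a\ot1$, a retraction is a map $b$ together with a homotopy as in
\eqref{triples}. This proves the equivalence.

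In the $R$--linear decomposition $J_aF=F\oplus F\ot I[1]$ we have
$r=(bj,\Id)$, and hence $u=(\Id,-bj)$. The gluing map is therefore
$1-bj$, and the underlying sheaf of $R[I]$--modules is $F_{bj}$.

Case (i) is the same argument with $a=0$. In case (iii) we have
$\on{Diff}^m(F,F)=\sHom(J^mF,F)$, with $J^mF$ locally free. Hence
$\Def(I)=\Map(J^mF,F\ot I[1])$, and Lemma~\ref{duality} applies. A
cocycle $b_{ij}$ for $b$ corresponds to the operators
$D_{ij}=b_{ij}\circ j$, so the glued sheaf is $F_{bj}$.

Each step is natural in $I$. Each also commutes with base change, by
(D2), (D3) and the flatness of $X$. \qed

\subsection{Connections on $\Theta$.}

\subsubsection{\bf Theorem.}\label{main}
Let $x=(X,F)$ be a proper pair over $R$. Consider any of the cases
(i)--(iii), so that $\Null(c)$ is $\Conn(F)$, $\excon(X,F)$ or
$\Conn^m(F)$.
\begin{enumerate}
\item For the deformation $x'$ classified by $\xi:C\to I[1]$, there is
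a canonical isomorphism
$\Theta(x')\cong\Theta(x)\ot_RR_{\xi c}^{-1}$, natural in $\xi$ and
$I$.
\item The cotangent space at $x$ is $\HH^{-1}(X,\K)$, and there is a
canonical isomorphism of torsors
$$\Null(c)\cong\Conn(\Theta)_x.$$
\item If $F$ is acyclic, this isomorphism sends $\rho(\s_F)$ to
$\dlog\theta$.
\end{enumerate}
These isomorphisms commute with isomorphisms of pairs and with
arbitrary noetherian base change.

\subsubsection{Proof.}
Put $V=\RG(X,F)$. Let $b$ be attached to $\xi$ as in
Proposition~\ref{cotangent}, and let $\al=\RG(bj):V\to V\ot I[1]$. The
functor $\RG$ commutes with fiber products and with $\ot I$, so the
proposition gives $\RG(F')=V_\al$. In particular $\RG(F')$ is perfect,
and Lemma~\ref{derivative} gives
\begin{equation}\label{step}
\Theta(x')\cong\Theta(x)\ot R_{\tr\al}^{-1}.
\end{equation}

We now compute $\xi\circ\rho$ on
$\RG(\XX,F\boxt\DD F)=V\ot\RG(X,\DD F)$. By definition, $\rho$ is
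$\RG(j)\ot1$, followed by the cup product and the map to $C$. The cup
product is natural for the $\Oo_X$--linear map $b$, so there is a
commutative square
$$\begin{array}{ccc}
\RG(P)\ot\RG(\DD F)&\longrightarrow&\RG(P\ot\DD F)\\[2pt]
\downarrow{\scriptstyle b\ot1}&&\downarrow{\scriptstyle b\ot1}\\[2pt]
V\ot\RG(\DD F)\ot I[1]&\longrightarrow&\RG(F\ot\DD F)\ot I[1].
\end{array}$$
Follow both routes by $\int\circ\ev$. The right vertical arrow then
becomes the restriction of $\xi$, by the definition of $b$. The bottom
arrow becomes the pairing which identifies $\RG(\DD F)$ with $V^*$.
Composing with $\RG(j)\ot1$, we get a natural homotopy
\begin{equation}\label{key}
\xi\circ\rho\ \simeq\ \ev\circ(\al\ot1)\ :\ V\ot V^*\longrightarrow I[1].
\end{equation}
By Lemma~\ref{identity}, the map $\kappa_F:R\to V\ot V^*$ is
canonically homotopic to $\Id_V$. Hence
$\xi c=\xi\rho\kappa_F\simeq\tr\al$, naturally in $\xi$ and $I$.
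Together with \eqref{step} this proves (1).

By (1) and Proposition~\ref{cotangent}, a connection on $\Theta$ at $x$
is a natural system of trivializations of the line bundles $R_{\xi c}$.
The complex $C$ is bounded above, since $L$, $F$ and $\DD F$ are. So
(2) follows from Lemma~\ref{yoneda}.

Suppose that $V=0$. The null--homotopy of $\xi c$ induced by
$\rho(\s_F)$ comes from the factorization of $\xi c$ through
$V\ot V^*=0$. The homotopy $\xi c\simeq\tr\al$ was built from a
homotopy of maps into $V\ot V^*$ and a homotopy of maps out of it. It
therefore carries this null--homotopy to the one coming from the
factorization of $\tr\al$ through $V\ot V^*=0$. Now compute
\eqref{step} with the representative $K=0$. The resulting isomorphism
$\Theta(x')\to\Theta(x)\ot R[I]$ sends $\theta(x')$ to
$\theta(x)\ot1$. This proves (3).

Finally, let $R\to R'$ be a map of noetherian rings. By
Proposition~\ref{cotangent}, for an $R'$--module $I$ the deformations
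of $x\ot R'$ over $R'[I]$ are the same as those of $x$ over $R[I]$.
This defines base change on $\Conn(\Theta)_x$. The maps $\kappa_F$ and
$\rho$, the homotopies above and \eqref{step} all commute with base
change and with isomorphisms of pairs. Hence so do the isomorphisms in
(1) and (2). \qed

\subsubsection{Remark.}
By compatibility with base change, (2) is an isomorphism of torsors
over the entire moduli stack. On a smooth open substack where acyclic
pairs are dense, it is the only one satisfying (3). In view of
\S\ref{smooth}, cases (i) and (ii) thus contain Theorems 5.4.1 and
6.3.1 of \cite{BB}. On a curve, case (iii) identifies
$\s_E|_{(m+2)\Delta}$ with $\dlog\theta$ for every $m$.

\subsubsection{\bf Corollary.}\label{weil}
Let $X$ be proper over an algebraically closed field $k$, and let $F$
be a bounded complex of coherent sheaves. Then $F$ admits a twisted
connection if and only if $\chi(F_i)=0$ in $k$ for every indecomposable
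direct summand $F_i$.

\subsubsection{Proof.}
A twisted connection exists if and only if $c$ vanishes in
$\HH^0(X,F\ot\DD F)$. By Lemma~\ref{duality} the dual of this space is
$\on{End}F$. The computation \eqref{key}, with $k$ in place of $I[1]$,
shows that $c$ pairs with $\phi\in\on{End}F$ to give the supertrace of
$\phi$ on $\HH^*(X,F)$. Decompose $F=\bigoplus F_i$. Each $\on{End}F_i$
is a finite dimensional local algebra, so the $i$th diagonal entry of
$\phi$ is a scalar $\lambda_i$ plus a nilpotent. The supertrace is
$\sum\lambda_i\chi(F_i)$, and the $\lambda_i$ are arbitrary. \qed

\subsection{Families and rigidity.}
Let $S=\on{Spec}R$ be a smooth affine variety over a field $k$, and let
$(X,F)$ be a proper pair over $R$, of any Euler characteristic. Pulling
back along $R\to R[\Omega^1_S]$, $r\mapsto r+dr$, gives a deformation
of type (ii). It is classified by a Kodaira--Spencer map
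$\on{KS}:C\to\Omega^1_S[1]$. An identification of $\Theta$ on this
deformation with $\Theta\ot R[\Omega^1_S]$, lifting the identity, is a
connection on $\Theta$ over $S$. Theorem~\ref{main}(1) therefore gives
an isomorphism of $\Omega^1_S$--torsors
\begin{equation}\label{family}
\Null(\on{KS}\circ c)\cong\Conn_S(\Theta).
\end{equation}
It is compatible with pullback, and so it glues over bases which are
not affine. Because all singularities are allowed, this compatibility
characterizes it.

\subsubsection{\bf Proposition.}\label{rigid}
For projective pairs over smooth affine $k$--varieties, \eqref{family}
is the only system of isomorphisms of torsors which is compatible with
pullback and with isomorphisms of pairs.

\subsubsection{Proof.}
The difference of two such systems assigns to each projective pair over
$S$ a one--form $\nu(X,F)$ on $S$, compatibly with pullback and
isomorphism. We show that $\nu=0$, and may shrink $S$ to do so.

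Suppose that a projective pair over $S\times\mathbb A^1$ is isomorphic,
over $S\times\mathbb G_m$, to the pullback of $(X,F)$. Its one--form
agrees with the pullback of $\nu(X,F)$ on a dense open set, and hence
everywhere. So we may replace $(X,F)$ by the restriction of this pair
to $S\times\{0\}$.

Represent $F$ by a bounded complex of coherent sheaves $F^i$. After
shrinking $S$ they are flat. Multiplying the differential by the
coordinate on $\mathbb A^1$, we reduce to $F=\bigoplus F^i[-i]$.

Embed $X$ in $\mathbb P^n_S$, and write each $F^i$ as a quotient of
$\Oo(-l)^{\oplus r_i}$. Over the generic point of $S$ this is a point
in a product of Hilbert and Quot schemes. The diagonal torus of
$GL_{n+1}\times\prod GL_{r_i}$ acts linearly on this projective scheme,
and the limit of our point under a general one--parameter subgroup is
fixed by the torus. Fixed points are given by monomial ideals and
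submodules, and so are defined over $k$. In the resulting family over
$\mathbb A^1$, the sheaves are annihilated by the ideal of the
subscheme: this holds over $\mathbb G_m$, and they are flat over
$\mathbb A^1$.

After shrinking $S$, this family spreads out to a projective pair over
$S\times\mathbb A^1$ of the kind considered above. Its restriction to
$S\times\{0\}$ is pulled back from $\on{Spec}k$, where $\nu$ vanishes.
\qed

\subsection{Final remarks.}
On the smooth part of the moduli, Theorem~\ref{main} transports the
symplectic form of $\Conn(\Theta)$ to the space of extended
connections, and the Szeg\"o section is Lagrangian for it. For smooth
curves, \cite{BS} also describes this structure, in the form of a Lie
bracket, by local formulas. We have not obtained such formulas in
general: like those of \cite{BB}, our theorems concern the torsor and
its distinguished section. Also, case (iii) uses only first order
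deformations in the $\mathcal W_{1+\infty}$ directions. This suffices
to interpret every term of the expansion of $\s_E$, but it does not
construct a moduli space attached to $\mathcal W(\mathfrak{sl}_n)$.

\end{document}
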